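\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Power series of small height]{Zeroes and rational points of power series of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a power series with rational coefficients, the first $N$ of which have height $H_N$. We show that if $P(z,y)$ has bidegree $(A,D)$ and no root in $\QQ(z)$, and if $P(z,f(z))=O(z^N)$, then $N\le CAD^3\log(NH_N)$ with $C$ absolute. No functional equation is assumed. When $\log H_N=O(N^\kappa)$ with $\kappa<1$, this gives a necessary and sufficient condition on the Taylor coefficients for $f$ to have a polynomial B\'ezout bound. We also deduce that the graph of every irrational power series with bounded integer coefficients has $O(\log T\log\log T)$ rational points of height at most $T$ over a compact subset of the unit disc. This fails as soon as the coefficients are allowed to grow, however slowly.
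\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f(z)=\sum_{n\ge0}a_nz^n$ be analytic in the open unit disc. Fix $0<r<1$, and let $\Gamma_f$ be the graph of $f$ over $\DD_r=\{|z|\le r\}$. As $P$ runs over the non-zero polynomials of $\CC[z,y]$ of degree at most $d$, put
$$
Z_d=\sup_P\#\{z\in\DD_r;\ P(z,f(z))=0\},\qquad
\nu_d=\sup_P\operatorname{ord}_{z=0}P(z,f(z)),
$$
with zeroes counted according to multiplicity. In the terminology of Comte and Yomdin \cite{CY}, an upper bound for $Z_d$ is a \emph{B\'ezout bound} for $f$, and $\nu_d$ is the $d$-th \emph{transcendence index} of $f$.

These numbers govern the arithmetic of $\Gamma_f$. For transcendental $f$, the number $\#\Gamma_f(\QQ,T)$ of rational points of height at most $T$ is $O(T^\epsilon)$ for every $\epsilon>0$ \cite{BP,Pi91}, and nothing better holds in general \cite{Pi04,Su}. It is $O(\log^2T)$ along some sequence of heights \cite{Su}. If $Z_d$ grows polynomially, it is bounded by a power of $\log T$ for all large $T$.

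Polynomial zero estimates or polylogarithmic counts are known when $f$ satisfies a suitable differential equation \cite{Ne,BiNZ,BS} or a Mahler equation \cite{Ni}. They are also known when the growth or decay of $f$ is suitably controlled \cite{CP,Mas,BJ,BJS}, and when $f$ is random \cite{CY,Ra}. Comte and Yomdin looked for conditions that can be read on the coefficients $a_n$. For rational $a_n$ they obtained a polynomial B\'ezout bound from two hypotheses: a bound on the denominators, and a polynomial bound on $\nu_d$. The second is hard to verify, and they left the problem of bounding $\nu_d$ open \cite[Section 3.2]{CY}. They noted that its linear case belongs to Pad\'e approximation. Indeed the \emph{Pad\'e index}
$$
\mu_d=\sup\{\operatorname{ord}_{z=0}(Qf-L);\ Q,L\in\CC[z],\ (Q,L)\ne(0,0),\ \deg Q,\deg L\le d\}
$$
is described by the continued fraction of $f$, or by the Hankel determinants
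$$
\Delta_n=\det(a_{k+l})_{0\le k,l\le n}.
$$

We show that for series of small height the linear case is the whole problem. For $f\in\QQ[[z]]$ let $q_N$ be the least common denominator of $a_0,\dots,a_{N-1}$, and put
$$
H_N=q_N\max(1,|a_0|,\dots,|a_{N-1}|).
$$
We call $f$ \emph{irrational} if $f\notin\QQ(z)$. Here is a summary of what is proved.

\begin{itemize}
\item[(1)] Let $f\in\QQ[[z]]$ be arbitrary. If $P$ has degree at most $A$ in $z$, degree $D$ in $y$, and no root in $\QQ(z)$, then
$$
P(z,f(z))=O(z^N)\quad\Longrightarrow\quad N\le C\,A\,D^3\log(NH_N),
$$
with an absolute constant $C$ (Theorem \ref{thm:mult}). For fixed $D$ this is optimal up to the constant.

\item[(2)] If $f$ is irrational and $\log H_N=O(N^\kappa)$ with $\kappa<1$, then $Z_d$, $\nu_d$ and $\mu_d$ all grow polynomially as soon as one of them does. This happens exactly when the non-zero $\Delta_n$ occur with polynomially bounded gaps (Theorem \ref{thm:bezout}). For instance $Z_d=O(d^4\log d)$ for the generating series of the primes and of the M\"obius function (Corollary \ref{cor:primes}).

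\item[(3)] \emph{Every} irrational series with bounded integer coefficients satisfies
$$
\#\Gamma_f(\QQ,T)=O(\log T\,\log\log T),
$$
even when $Z_d$ is not polynomially bounded. The constant depends only on $r$ and on the bound for the coefficients. The estimate extends to algebraic points, and the height of the values of $f$ enters it only through a double logarithm (Theorem \ref{thm:count}).

\item[(4)] Boundedness is the exact threshold in (3): under any unbounded majorant for the $a_n$, the estimate $O(T^\epsilon)$ cannot be improved (Proposition \ref{prop:unbounded}). Theorem \ref{thm:count} does remain true if $a_n$ and $\mu_d$ both grow polynomially, and in that class the double logarithm is necessary (Proposition \ref{prop:double}).
\end{itemize}

Statement (3) is related to Problem A of Mahler \cite[Chapter 3]{Mah}, which asks whether a transcendental series with bounded integer coefficients can be algebraic at every algebraic point of the unit disc (see \cite{MM,Mar} for related work). We do not settle that problem. We show that values of bounded degree would need doubly exponential heights (Corollary \ref{cor:mahler}).

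Statement (1) is a finite and uniform version of Fatou's theorem that an integer series converging in the unit disc is rational or transcendental \cite{Fa}. The use of Hankel determinants for such questions goes back to Borel, Carlson and P\'olya \cite{Ca,Po}, and versions involving heights are developed in \cite{BNZ1,BNZ2,BCNZ}. For a fixed function with $K$ singularities, an asymptotic gain $e^{-cn^2/K}$ in $\Delta_n$ is the analytic input of Dimitrov's proof of the Schinzel--Zassenhaus conjecture \cite{Di}. These works concern series that have an analytic continuation or satisfy an equation exactly. Our $f$ need have no continuation, and we obtain the gain for explicit $n$, uniformly in the coefficients of $P$. For special series of Mahler type, Duverney and Nishioka \cite{DN} had passed from linear to non-linear multiplicity estimates by means of functional equations. In (3) we use Jensen's formula with an integral leading coefficient, a device familiar from the transcendence theory of modular functions \cite{BDGP,Ne}.

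Section \ref{sec:hankel} contains the analytic estimate for Hankel determinants on which everything rests. Statements (1) and (2) are derived in Section \ref{sec:bezout}, and statements (3) and (4) in Section \ref{sec:points}.

\section{Hankel determinants of almost algebraic series}\label{sec:hankel}

In this section $A,D\ge1$ and $N\ge2$ are integers, $f=\sum a_mz^m\in\CC[[z]]$, and
$$
P(z,y)=\sum_{s=0}^Dp_s(z)y^s\in\CC[z,y],\qquad p_D\ne0,\quad\deg p_s\le A.
$$
We assume that
\begin{equation}\label{eq:hyp}
P(z,f(z))=O(z^N)\qquad\text{and}\qquad|a_m|\le1\ \text{ for }m<N.
\end{equation}
Put $F=\sum_{m<N}a_mz^m$, so that $|F|\le N$ on the closed unit disc.

We cut a circle of radius slightly less than $1$ into arcs of length comparable to $1/(AD)$. On most arcs $F$ turns out to be very close to a root of $P$ that continues across the unit circle. These arcs contribute little to the $a_m$ with $m$ large. The remaining arcs contribute a Hankel matrix that is nearly of low rank.

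\begin{notation}
Put $M=10^5AD$ and $\Lambda=N/(MD)$. Through $z=e^{w/M}$, functions of $z$ are regarded as $2\pi iM$-periodic functions of $w$. For $j\in\ZZ$ let $c_j=-20+2\pi ij$, and let $B_j(R)$ be the open disc of centre $c_j$ and radius $R$.
\end{notation}

We use Schottky's theorem in the form given by Ahlfors \cite{Ah}: if $\varphi$ is holomorphic in the unit disc and omits $0$ and $1$, then
\begin{equation}\label{eq:schottky}
\log|\varphi(\zeta)|\le\frac{1+|\zeta|}{1-|\zeta|}\,\big(7+\log^+|\varphi(0)|\big).
\end{equation}

\begin{lem}\label{lem:branches}
There is an absolute constant $C_0\ge1$ with the following property, where $K=N^{C_0}$. Assume $\Lambda\ge5\log N$. Then for all $j$ outside at most $160AD$ classes modulo $M$, there is a holomorphic function $\varphi_j$ on $B_j(50)$ such that
$$
|\varphi_j|\le K\ \text{ on }B_j(50),\qquad|F-\varphi_j|\le2Ke^{-3\Lambda}\ \text{ on }B_j(5).
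$$
\end{lem}

\begin{proof}
The function $u=\log\max_s|p_s|$ is subharmonic. Let $U$ be the Poisson integral of its restriction to $|z|=1$. Then $v=U-u$ is non-negative in the unit disc. Since $A\log|z|+u(1/z)$ is also subharmonic in $\CC$, its circular means increase with the radius. Hence
\begin{equation}\label{eq:meanv}
\frac1{2\pi}\int_0^{2\pi}v(\rho e^{i\theta})\,d\theta\le A\log\frac1\rho,\qquad0<\rho<1.
\end{equation}

By \eqref{eq:hyp}, $z^{-N}P(z,F(z))$ is a polynomial. Its modulus is at most $(2N)^De^u$ on the unit circle, hence at most $(2N)^De^{U}$ inside. If $p_D(z)\ne0$ and $y_1,\dots,y_D$ are the roots of $P(z,\cdot)$, then $e^u\le2^D|p_D|\prod_s\max(1,|y_s|)$. Therefore
\begin{equation}\label{eq:product}
\prod_{s=1}^D\frac{|F(z)-y_s|}{\max(1,|y_s|)}\le|z|^N(4N)^De^{v(z)},\qquad|z|<1.
\end{equation}

Choose $\eta\in[0,1]$ such that $P(z,\eta)P(z,\eta+1)\not\equiv0$. Let $P^*$ be the product of the distinct irreducible factors of $P$ that involve $y$. Let $\Sigma$ be the zero set of
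$$
p_D(z)\,P(z,\eta)\,P(z,\eta+1)\operatorname{Res}_y(P^*,\partial_yP^*).
$$
It has at most $3A+(2D-1)A\le4AD$ points. We discard $j$ if $e^{w/M}\in\Sigma$ for some $w\in B_j(100)$. Each point of $\Sigma$ excludes at most $32$ classes modulo $M$, so this removes at most $128AD$ classes.

We also discard $j$ if the area mean of $v$ over $B_j(5)$ exceeds $1$. The discs $B_j(5)$ lie in the strip $-25<\Re w<-15$ and cover no point more than twice. By \eqref{eq:meanv}, the sum of these means over $0\le j<M$ is at most
$$
\frac2{25\pi}\int_{15}^{25}2\pi M\,\frac{Ax}M\,dx=32A.
$$
So at most $160AD$ classes are discarded in all.

Let $j$ be a remaining index. On $B_j(100)$ the roots $y_1,\dots,y_D$ can be labelled as holomorphic functions of $w$, and they omit $\eta$ and $\eta+1$. On $B_j(5)$ we have $|z|^N\le e^{-15D\Lambda}$. Take logarithms in \eqref{eq:product} and average over $B_j(5)$. For one of the roots, which we call $\varphi_j$, we obtain
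\begin{equation}\label{eq:mean}
\underset{B_j(5)}{\operatorname{mean}}\ \log\frac{|F-\varphi_j|}{\max(1,|\varphi_j|)}\le-15\Lambda+\log(4N)+1\le-14\Lambda.
\end{equation}
The quotient in \eqref{eq:mean} is at least $1/2$ wherever $|\varphi_j|\ge2N$. So $|\varphi_j(w_0)|<2N$ for some $w_0\in B_j(5)$. Applying \eqref{eq:schottky} to $\varphi_j-\eta$ on the disc of centre $w_0$ and radius $95$, we get $|\varphi_j|\le N^{C_0}=K$ on $B_j(50)$, with $C_0\ge1$ absolute.

On $B_j(15)$ the function $\psi=\log(2K/|F-\varphi_j|)$ is non-negative and superharmonic, or identically $+\infty$. By \eqref{eq:mean} its mean over $B_j(5)$ is at least $14\Lambda$. For $w\in B_j(5)$, the disc of centre $w$ and radius $10$ contains $B_j(5)$ and lies in $B_j(15)$. The mean value inequality on this disc gives $\psi(w)\ge14\Lambda/4\ge3\Lambda$.
\end{proof}

We call $j$ \emph{bad} if it was discarded in Lemma \ref{lem:branches}, and \emph{good} otherwise. We choose the $\varphi_j$ so that $\varphi_{j+M}(w)=\varphi_j(w-2\pi iM)$. Let $J$ be the set of bad $j$ with $0\le j<M$.

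\begin{lem}\label{lem:coeff}
Assume $\Lambda\ge5\log N$. There are complex measures $\sigma_j$, $j\in J$, supported in $B_j(22)\cap\{\Re w\ge-20\}$, whose total variations have sum at most $8K$, and such that
$$
\Big|a_m-\sum_{j\in J}\int e^{-mw/M}\,d\sigma_j(w)\Big|\le20Ke^{-m/M},\qquad0\le m\le\frac N{50D}.
$$
\end{lem}

\begin{proof}
Put $e_j=c_j+\pi i$ and $I_j=[e_{j-1},e_j]$. Cauchy's formula reads
$$
a_m=\frac1{2\pi iM}\sum_{j=0}^{M-1}\int_{I_j}Fe^{-mw/M}\,dw.
$$
Since $m/M\le\Lambda/50$, we have $|e^{-mw/M}|\le e^{2\Lambda/5}$ for $\Re w\ge-20$.

For each good $j$ we replace $F$ by $\varphi_j$ on $I_j$. This changes the right-hand side by at most $2Ke^{-3\Lambda+2\Lambda/5}\le2Ke^{-m/M}$. We then replace $I_j$ by the other three sides of the rectangle $I_j+[0,21]$, which lies in $B_j(22)$. The sides on the line $\Re w=1$ contribute at most $Ke^{-m/M}$ in total.

If $j$ and $j+1$ are both good, the side $e_j+[0,21]$ is traversed twice in opposite directions, so only $\varphi_j-\varphi_{j+1}$ is integrated there. (For $j=M-1$ we use periodicity.) This difference is at most $4Ke^{-3\Lambda}$ for $|w-e_j|\le1$, and at most $2K$ for $|w-e_j|\le42$. As $3\log2/\log42>1/2$, the three circles theorem bounds it by $4Ke^{-\Lambda/2}$ for $|w-e_j|\le21$. Hence these sides contribute at most
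$$
\frac{21}{2\pi}\,4Ke^{-\Lambda/10}\le14Ke^{-m/M}.
$$

What is left is, for each $j\in J$, the integral of $Fe^{-mw/M}$ over $I_j$, together with integrals of $\varphi_{j\pm1}e^{-mw/M}$ over at most two adjacent horizontal sides. These define $\sigma_j$. Its total variation is at most $(2\pi+42)K/(2\pi M)\le8K/M$.
\end{proof}

\begin{prop}\label{prop:hankel}
There is an absolute constant $C_1$ such that, under \eqref{eq:hyp},
$$
|\Delta_n|^{1/(n+1)}\le N^{C_1}\exp\Big(-\frac n{8M}\Big),\qquad0\le n\le\frac N{100D}.
$$
\end{prop}

\begin{proof}
Let $\mathcal H=(a_{k+l})_{0\le k,l\le n}$ and $x=n/M$. All singular values of $\mathcal H$ are at most $n+1\le N$, which settles the case $x<2\log N$. Assume now $x\ge2\log N$. Then $x\ge1$ and $\Lambda\ge100x$, so Lemma \ref{lem:coeff} applies to every entry of $\mathcal H$.

For $w$ in the support of $\sigma_j$ write
$$
e^{-(k+l)w/M}=e^{-kw/M}\,e^{-lc_j/M}\,e^{\tau},\qquad\tau=-l(w-c_j)/M.
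$$
Each of the first two factors has modulus at most $e^{20x}$, and $|\tau|\le22x$. Replace $e^\tau$ by the first $S=\lceil101x\rceil$ terms of its Taylor series. Since
$$
\sum_{s\ge S}\frac{|\tau|^s}{s!}\le e^{-S+e|\tau|}\le e^{-S+60x},
$$
this changes $e^{-(k+l)w/M}$ by at most $e^{-x}$. After integration against $\sigma_j$, each of the $S$ terms is a function of $k$ times a function of $l$. Summing over $j\in J$, we obtain a matrix of rank at most $160AD\cdot102x\le n/4$. In the rows with $k\ge n/2$, its entries differ from those of $\mathcal H$ by at most $28Ke^{-x/2}$.

There are at most $(n+1)/2$ other rows. Thus $\mathcal H=\mathcal H'+\mathcal E$, where $\mathcal H'$ has rank at most $3(n+1)/4$ and $\mathcal E$ has operator norm at most $28NKe^{-x/2}$. So at least $(n+1)/4$ singular values of $\mathcal H$ are at most $28NKe^{-x/2}$. The product of all singular values is $|\Delta_n|$, whence $|\Delta_n|^{1/(n+1)}\le28NKe^{-x/8}$.
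\end{proof}

\section{B\'ezout bounds for series of small height}\label{sec:bezout}

\subsection{Multiplicities through heights}
We need a finite form of Kronecker's rationality criterion. Such statements are well known (compare \cite{BNZ2}), and we include the short proof.

\begin{lem}\label{lem:kronecker}
Let $f\in\QQ[[z]]$ and $0\le n_0\le n_1$. If $\Delta_n=0$ for $n_0\le n\le n_1$, then there are $Q,L\in\QQ[z]$ of degree at most $n_0$ with $Q(0)=1$ and $Qf-L=O(z^{n_1+1})$.
\end{lem}

\begin{proof}
Put $\Delta_{-1}=1$, and let $s\le n_0$ be the least integer such that $\Delta_n=0$ for $s\le n\le n_1$. As $\Delta_{s-1}\ne0$, there are rationals $\gamma_0,\dots,\gamma_s$, with $\gamma_s=1$, such that $b_k=\sum_j\gamma_ja_{k+j}$ vanishes for $0\le k<s$.

Suppose that $b_k=0$ for $k<n$, where $s\le n\le n_1$. In $\Delta_n$, column operations turn the entry $(k,l)$ into $b_{k+l-s}$ for all $l\ge s$. The resulting matrix is block triangular, and gives $\Delta_n=\pm\Delta_{s-1}b_n^{n-s+1}$. Hence $b_n=0$. By induction $b_k=0$ for all $k\le n_1$. Finally, $b_k$ is the coefficient of $z^{k+s}$ in $Qf$, where $Q=\sum_j\gamma_jz^{s-j}$.
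\end{proof}

\begin{thm}\label{thm:mult}
There is an absolute constant $C$ with the following property. Let $f\in\QQ[[z]]$, and let $A,D\ge1$, $N\ge2$. Let $P\in\CC[z,y]$ have degree at most $A$ in $z$, degree $D$ in $y$, and no root $y\in\QQ(z)$. If $P(z,f(z))=O(z^N)$, then
$$
N\le C\,A\,D^3\log(NH_N).
$$
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:hankel} to the series $q_Nf/H_N$ and the polynomial $P(z,H_Ny/q_N)$. For $n\le N/(100D)$, the integer $q_N^{n+1}\Delta_n$ satisfies
$$
|q_N^{n+1}\Delta_n|^{1/(n+1)}\le H_NN^{C_1}e^{-n/(8M)}.
$$
It is therefore zero if also $n\ge n_0$, where $n_0=\lfloor8M\log(H_NN^{C_1})\rfloor+1$.

Put $n_1=A+Dn_0\le2Dn_0$, and suppose that $N\ge100Dn_1$. Lemma \ref{lem:kronecker} gives $Q,L$ of degree at most $n_0$ with $f-L/Q=O(z^{n_1+1})$. Then $Q^DP(z,L/Q)$ is a polynomial of degree at most $n_1$ that vanishes to order at least $n_1+1$ at the origin. So it is zero, contrary to the hypothesis on $P$. We conclude that $N<200D^2n_0$, which is the required bound.
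\end{proof}

\begin{remark}\label{rem:sharp}
For an irrational algebraic $f$ the theorem applies with every $N$, and shows that $H_N$ grows exponentially. This contains Fatou's theorem.

For $D\ge2$, consider the irreducible polynomial $P=y-z^A(1+y^D)$. Its power series root is $z^A\sum_k\frac1{(D-1)k+1}\binom{Dk}kz^{kAD}$, for which $\log H_N\le N\log(eD)/(AD)$. So the dependence on $A$ and $H_N$ in Theorem \ref{thm:mult} is optimal, and the exponent of $D$ cannot be lowered below $1$. We do not know the best exponent.
\end{remark}

\subsection{B\'ezout bound through the Pad\'e index}
The passage from $\nu_d$ to $Z_d$ is the Bautin matrix argument of \cite[Sections 2 and 3.2]{CY}. We give it in terms of $H_N$.

\begin{prop}\label{prop:bautin}
Let $f\in\QQ[[z]]$ be transcendental and convergent in the unit disc. Put $N=\nu_d+1$. Then $Z_d\le C\big(N+d^3\log(NH_N)\big)$, where $C$ depends only on $f$ and $r$.
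\end{prop}

\begin{proof}
Let $m=(d+1)(d+2)/2$. The first $N$ coefficients of the series $z^kf^l$, $k+l\le d$, form an $N\times m$ matrix of rank $m$. After multiplication by $q_N^d$, its entries are integers bounded by $E=(NH_N)^d$. Normalise $P$ so that its largest coefficient has modulus $1$. Cramer's rule, applied to a non-zero $m\times m$ minor, shows that one of the first $N$ coefficients of $P(z,f(z))$ has modulus at least $(mE)^{-m}$.

The maximum of $|P(z,f(z))|$ is thus at least $r^N(mE)^{-m}$ on $\DD_r$. On $\DD_{(1+r)/2}$ it is at most $mC^d$. By Jensen's inequality, the number of zeroes in $\DD_r$ is at most a constant times the logarithm of the ratio of these maxima.
\end{proof}

\begin{thm}\label{thm:bezout}
Let $f\in\QQ[[z]]$ be irrational, with $\log H_N=O(N^\kappa)$ for some $0<\kappa<1$. Then
\begin{equation}\label{eq:nu}
\mu_{d-1}\le\nu_d\le d\mu_d+O\big(d^{4/(1-\kappa)}\big),
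\end{equation}
and the following conditions are equivalent.
\begin{enumerate}
\item $Z_d$ is bounded by a polynomial in $d$.
\item $\nu_d$ is bounded by a polynomial in $d$.
\item $\mu_d$ is bounded by a polynomial in $d$.
\item There is a polynomial $S$ such that, for every $d\ge1$, one has $\Delta_n\ne0$ for some $n$ with $d<n\le S(d)$.
\end{enumerate}
If moreover $H_N$ grows polynomially, then
\begin{equation}\label{eq:Z}
\mu_{d-1}\le\nu_d\le Z_d=O\big(d\mu_d+d^4\log(2d)\big).
\end{equation}
\end{thm}

\begin{proof}
The series converges in the unit disc, and clearly $\mu_{d-1}\le\nu_d\le Z_d$. Vanishing to a given order imposes linear conditions with rational coefficients. So in the definitions of $\nu_d$ and $\mu_d$ we may use polynomials over $\QQ$. In particular $\mu_d$ is finite.

Factor a non-zero $P\in\QQ[z,y]$ of degree at most $d$ into irreducible polynomials $P_k$ of degrees $d_k$, so that $\sum d_k\le d$. If $\deg_yP_k\le1$, the order of $P_k(z,f(z))$ is at most $\mu_d$. Otherwise $P_k$ has no root in $\QQ(z)$, and Theorem \ref{thm:mult} bounds this order by $O(d_k^{4/(1-\kappa)})$. If $H_N$ grows polynomially, the bound becomes $O(d_k^4\log(2d_k))$. Summing over $k$ gives \eqref{eq:nu}. Proposition \ref{prop:bautin} then gives \eqref{eq:Z} and the equivalence of (1), (2) and (3).

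By Lemma \ref{lem:kronecker}, the $\Delta_n$ with $d<n\le\mu_{d+1}$ cannot all vanish. So (3) implies (4). Conversely, a pair $(Q,L)$ realising $\mu_d$ gives a linear relation among the last $d+1$ columns of $\Delta_n$ whenever $d<n<\mu_d/2$. So (4) implies $\mu_d\le2S(d)$.
\end{proof}

\subsection{Arithmetic sequences}
Condition (3) only asks that $(a_n)$ does not follow a short linear recurrence for too long. This is often easy to check.

\begin{cor}\label{cor:primes}
If $(a_n)$ is the indicator function of the primes, or the M\"obius function (with $a_0=0$), then $Z_d=O(d^4\log(2d))$.
\end{cor}

\begin{proof}
By \eqref{eq:Z} it is enough to show that $\mu_d=O(d^2)$. Suppose that $Qf-L=O(z^N)$, with $(Q,L)\ne(0,0)$ of degree at most $d$ and $N>d$. Then $Q\ne0$ and $f-L/Q=O(z^{N-d})$. Hence $a_n=u(n)$ for $d<n<N-d$, where $u(n)=\sum R_k(n)\gamma_k^n$ is an exponential polynomial with $\gamma_k\ne0$ and of order $\sum(1+\deg R_k)\le d$. An exponential polynomial of order at most $s$ that vanishes at $s$ consecutive integers vanishes on $\ZZ$.

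For the primes, choose a prime $p$ with $d<p\le2d$, and suppose that $N-d>p(d+1)$. Then $u(pn)$ vanishes for $2\le n\le d+1$, hence also for $n=1$. This contradicts $a_p=1$.

For the M\"obius function, choose a prime $p$ with $3d<p\le6d$, and suppose that $N-d>p^2$. Then $u(pn)+u(n)$ vanishes for $d<n\le3d$, hence also for $n=p$. This contradicts $a_{p^2}+a_p=-1$.
\end{proof}

\section{Integer series with few rational points in their graph}\label{sec:points}

By \cite[Section 5]{CY}, a series satisfying the equivalent conditions of Theorem \ref{thm:bezout} has at most a power of $\log T$ rational points of height at most $T$. For integer coefficients of polynomial growth we obtain a much sharper count. For bounded coefficients no condition on $\mu_d$ is needed.

\begin{defn}
Let $h$ be the absolute logarithmic Weil height. For integers $g,t_1,t_2\ge1$, let $\mathcal N_f(g,t_1,t_2)$ be the number of $\alpha\in\DD_r$ such that
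$$
[\QQ(\alpha,f(\alpha)):\QQ]\le g,\qquad h(\alpha)\le t_1,\qquad h(f(\alpha))\le t_2.
$$
\end{defn}

\begin{notation}
Put $\lambda=\frac12\log(1/r)$. For non-zero $P\in\ZZ[z,y]$, let $k(P)$ be the number of distinct zeroes of $P(z,f(z))$ in $\DD_r\setminus\{0\}$. Let $m(P)$ be the logarithmic Mahler measure of $P$, that is, the mean of $\log|P|$ over $|z|=|y|=1$. It is additive on products, non-negative, and at most the logarithm of the length of $P$ (the sum of the moduli of its coefficients).
\end{notation}

\begin{lem}\label{lem:jensen}
Let $f\in\ZZ[[z]]$ converge in the unit disc. Let $P\in\ZZ[z,y]$ have degree $D$ in $y$, and let $P(z,f(z))$ have finite order $\nu$ at the origin. Then for $\sqrt r\le\rho<1$,
$$
\lambda\,k(P)\le m(P)+D\log\Big(1+\max_{|z|=\rho}|f|\Big)+\nu\log\frac1\rho.
$$
\end{lem}

\begin{proof}
Let $m_z$ be the mean of $\log|P(z,y)|$ over $|y|=1$. Factoring $P(z,\cdot)$ shows that $|P(z,y)|\le e^{m_z}(1+|y|)^D$ for all $y$. As $m_z$ is subharmonic in $z$, its mean over $|z|=\rho$ is at most $m(P)$. Now apply Jensen's formula on $|z|=\rho$ to $z^{-\nu}P(z,f(z))$. Its value at the origin is a non-zero integer, and each zero in $\DD_r$ contributes at least $\log(\rho/r)\ge\lambda$.
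\end{proof}

For irreducible $P$ with $\deg_yP\ge2$, Theorem \ref{thm:mult} controls the order $\nu$. For $\deg_yP=1$ the order can be arbitrarily large. The next lemma deals with this case, and it is the only place where boundedness of the coefficients is needed.

\begin{lem}\label{lem:linear}
Let $f\in\ZZ[[z]]$ be irrational, with $|a_n|\le B$. Let $P=Qy-L$, where $Q,L\in\ZZ[z]$ are coprime and of degree at most $A$. Let $s$ be a positive integer with $2^{s+1}>(2(s+1)B+1)^A$. If $Qf-L$ has order greater than $s+A$, then
$$
\lambda\,k(P)\le\log\frac{(s+1)B}{1-\sqrt r}.
$$
\end{lem}

\begin{proof}
By the box principle there is a non-zero polynomial $Q_1$ of degree at most $s$, with coefficients in $\{0,\pm1\}$, such that the coefficients of $z^{s+1},\dots,z^{s+A}$ in $Q_1f$ vanish. Let $L_1$ be the part of $Q_1f$ of degree at most $s$. Then
$$
Q(Q_1f-L_1)-Q_1(Qf-L)=Q_1L-QL_1
$$
has degree at most $s+A$ and order greater than $s+A$. So it is zero.

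Since $Q$ and $L$ are coprime, $Q$ does not vanish at any zero of $Qf-L$. Every such zero is therefore a zero of $Q_1f-L_1$. This series is non-zero and has integer coefficients bounded by $(s+1)B$. Divide it by the largest possible power of $z$, and apply Jensen's formula on $|z|=\sqrt r$.
\end{proof}

\begin{thm}\label{thm:count}
Let $f\in\ZZ[[z]]$ be irrational, and let $B,\kappa\ge1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $|a_n|\le B$ for all $n$;
\item[(b)] $|a_n|\le B(n+1)^\kappa$ for all $n$, and $\mu_d\le Bd^\kappa$ for all $d\ge1$.
\end{enumerate}
Then
$$
\mathcal N_f(g,t_1,t_2)\le C\,g\,t_1\log(2B\,g\,t_1t_2),
$$
where $C$ depends only on $r$, and on $\kappa$ in case {\rm(b)}. In particular, for $T\ge3$,
$$
\#\Gamma_f(\QQ,T)\le C\log T\,\log(2B\log T).
$$
\end{thm}

\begin{proof}
We may assume $r\ge1/2$, so that $\lambda\le1$. The letter $C$ stands for various constants depending only on $r$ and $\kappa$, where we take $\kappa=1$ in case (a). Let $\alpha_1,\dots,\alpha_k$, with $k\ge1$, be distinct non-zero points counted by $\mathcal N_f(g,t_1,t_2)$. Put
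$$
D=\lceil70gt_1/\lambda\rceil,\qquad A=kDt_2,\qquad X=e^{\lambda k/2}.
$$

We first construct an auxiliary polynomial. Let $R\in\ZZ[z,y]$ have bidegree at most $(A,D)$ and coefficients bounded by $X$. By the standard height inequalities \cite[Chapter 3]{Wa}, the number $\gamma=R(\alpha_j,f(\alpha_j))$ satisfies
$$
h(\gamma)\le\log\big((A+1)(D+1)X\big)+At_1+Dt_2\le5At_1.
$$
Its degree is at most $g$, so either $\gamma=0$ or $|\log|\gamma||\le5gAt_1$.

Let $R$ range over those polynomials whose coefficients lie in $[0,X]$. The corresponding values $\gamma$ lie in a disc of radius $e^{5gAt_1}$, and distinct values are at distance at least $e^{-5gAt_1}$. So for each $j$ there are at most $9e^{20gAt_1}\le e^{35gAt_1}$ values. The number of polynomials exceeds $X^{AD}\ge e^{35kgAt_1}$. Hence two of them agree at all $k$ points. Their difference $P$ is non-zero, vanishes at each $(\alpha_j,f(\alpha_j))$, and satisfies
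\begin{equation}\label{eq:mP}
m(P)\le\frac{\lambda k}2+2\log(2A).
\end{equation}

Next, let $P'$ be an irreducible factor of $P$ in $\ZZ[z,y]$, of degree $D'$ in $y$, and let $\nu$ be the order of $P'(z,f(z))$. We claim that
\begin{equation}\label{eq:factor}
\lambda\,k(P')\le m(P')+CD'\log(2AB).
\end{equation}
If $D'=0$, let $\rho\to1$ in Lemma \ref{lem:jensen}. If $D'\ge1$ and $\nu\le(2AB)^C$, take $\rho=e^{-\lambda/(\nu+1)}$ in that lemma. Then $|f|\le CB(\nu+1)^{\kappa+1}$ on $|z|=\rho$, and \eqref{eq:factor} follows.

For $D'\ge2$ the bound $\nu\le(2AB)^C$ holds by Theorem \ref{thm:mult}, because $D'\le A$ and $H_N\le BN^\kappa$. For $D'=1$ in case (b) it holds because $\nu\le\mu_A$. For $D'=1$ in case (a), choose $s\le CA\log(2AB)$ as in Lemma \ref{lem:linear}. Then either $\nu\le s+A$ and the bound on $\nu$ holds again, or that lemma gives \eqref{eq:factor} directly. This proves the claim.

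Each $\alpha_j$ is a zero of some $P'(z,f(z))$. Summing \eqref{eq:factor} over the factors of $P$ and using \eqref{eq:mP}, we find
$$
\lambda k\le\frac{\lambda k}2+CD\log(2BkDt_2).
$$
Thus $k/D\le C\log(k/D)+C\log(2BD^2t_2)$, and so $k\le CD\log(2BDt_2)$. This is the first assertion. The second is the case $g=1$, $t_1=t_2=\lceil\log T\rceil$.
\end{proof}

From now on $r=1/4$. Let $\mathcal F_Q$ be the set of rationals in $[1/8,1/4]$ with denominator at most $Q$.

\begin{cor}\label{cor:mahler}
Let $f$ be as in Theorem \ref{thm:count}, and let $g\ge1$. There is $c>0$ such that the following holds for all large $Q$. If $f(\alpha)$ is algebraic of degree at most $g$ for every $\alpha\in\mathcal F_Q$, then
$$
\max_{\alpha\in\mathcal F_Q}h(f(\alpha))\ge\exp\big(cQ^2/\log Q\big).
$$
\end{cor}

\begin{proof}
For large $Q$, the set $\mathcal F_Q$ has at least a constant times $Q^2$ elements. Apply Theorem \ref{thm:count} with $t_1=\lceil\log Q\rceil$.
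\end{proof}

Two constructions show the limits of these statements. The first follows the classical interpolation scheme of St\"ackel, as in \cite{Mah,Pi04,Su}.

\begin{prop}\label{prop:unbounded}
Let $\omega:\NN\to[1,\infty)$ be non-decreasing and unbounded, and let $\epsilon(T)\to0$ as $T\to\infty$. There is an irrational $f\in\ZZ[[z]]$, convergent in the unit disc, with $|a_n|\le\omega(n)$ for all $n$ and $\#\Gamma_f(\QQ,T)\ge T^{\epsilon(T)}$ for arbitrarily large $T$.
\end{prop}

\begin{proof}
Start from $f_0=z$ and $Q_0=4$. Suppose that $f_j\in\ZZ[z]$ has degree $\delta$ and length $\ell$. Choose an integer $Q_{j+1}>Q_j$ so large that $T_j=\ell Q_{j+1}^\delta$ satisfies $T_j^{\epsilon(T_j)}\le Q_{j+1}-3$. Put
$$
f_{j+1}=f_j+z^n\prod_{b=4}^{Q_{j+1}}(1-bz),
$$
where $n>\delta+j$ is so large that $\min(n,\omega(n))$ bounds the coefficients of the product.

The limit $f$ has arbitrarily long gaps and is not a polynomial, so it is irrational. For $4\le b\le Q_{j+1}$ we have $f(1/b)=f_j(1/b)$. This gives $Q_{j+1}-3$ rational points of height at most $T_j$.
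\end{proof}

The second shows that, in case (b), Corollary \ref{cor:mahler} is optimal apart from the factor $\log Q$.

\begin{prop}\label{prop:double}
There is $f\in\ZZ[[z]]$ with $|a_n|\le(n+1)^2$ and $\mu_d\le2d+1$, such that $f(\alpha)\in\QQ$ and $h(f(\alpha))\le\exp(CQ^2)$ for all $Q$ and all $\alpha\in\mathcal F_Q$.
\end{prop}

\begin{proof}
List the rationals of $[1/8,1/4]$ as $\alpha_1,\alpha_2,\dots$ by increasing denominator. The polynomial $\Pi_k=\prod_{j\le k}(1-z/\alpha_j)$ has constant term $1$ and length at most $9^k$. Put $k_n=\lfloor\log_9(n+1)\rfloor$ and
$$
f=\sum_{n\ge0}\gamma_nz^n\Pi_{k_n}(z).
$$
Choose the rationals $\gamma_n\in[-1,1]$ successively so that $a_n$ is an integer, which is odd exactly when $n\in\{1,2,4,8,\dots\}$. Then $|a_n|\le(n+1)^2$.

Modulo $2$ the series $f$ is irrational and satisfies $f^2+f=z$. Let $R,L\in\ZZ[z]$ have degree at most $d$ and not both vanish modulo $2$. Then, modulo $2$,
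$$
(Rf-L)(Rf+R-L)=zR^2+RL+L^2\ne0.
$$
Hence $\mu_d\le2d+1$.

Let $\alpha_k\in\mathcal F_Q$, so that $k\le Q^2$. Only the terms with $n+1<9^k$ contribute to $f(\alpha_k)$. Let $p\le Q^k$ be the product of the numerators of $\alpha_1,\dots,\alpha_k$. For $j\le k$ the polynomial $\Pi_j(pz)$ has integer coefficients, so by induction $p^n\gamma_n\in\ZZ$ for $n+1<9^k$. Therefore $f(\alpha_k)$ is rational, with denominator at most $(pQ)^{2\cdot9^k}$. As $|f(\alpha_k)|\le4$, the height bound follows.
\end{proof}

\begin{remark}
We do not know whether the factor $t_1$ in Theorem \ref{thm:count} can be removed. Nor do we know an irrational series with bounded integer coefficients that has infinitely many rational points over a compact subset of the unit disc.
\end{remark}

\end{document}
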